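\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ddb}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[A decomposition theorem for noncompact K\"ahler manifolds]{A Beauville--Bogomolov decomposition for noncompact K\"ahler manifolds with nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the structure theorem for compact K\"ahler manifolds with $\Ric\geq 0$ to two classes of complete manifolds. The first consists of manifolds which have an exhaustion function with holomorphic gradient. The second consists of total spaces of vector bundles over compact manifolds, with a metric whose potential is bounded from below. The universal cover is the product of a flat factor, a compact Calabi--Yau factor, and a factor which retracts meromorphically onto a rationally connected manifold. No condition on curvature decay or volume growth is needed.

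It follows that the total space of a vector bundle over a non-uniruled compact K\"ahler manifold has a complete circle-invariant K\"ahler metric with $\Ric\geq0$ if and only if the base has vanishing first Chern class and the bundle is unitary flat. The main tool is a Schwarz lemma in which both curvature bounds are zero.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Ricci curvature on total spaces: two examples}
We study what a complete K\"ahler metric with $\Ric\geq0$ says about the compact manifold over which it lives. Two examples show what is at stake. All manifolds are connected.

\subsubsection{Unitary flat bundles}\label{flatex}
Let $M$ be a compact K\"ahler manifold with $c_1(M)=0$ in $H^2(M,\mathbb{R})$, and let $\alpha$ be a Ricci-flat K\"ahler metric on it \cite{YauC}. A representation $\pi_1(M)\to U(r)$ defines a vector bundle with total space $(\wt M\times\C^r)/\pi_1(M)$. The form
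\begin{equation}\label{flatmetric}
\omega=\alpha+\ddb|\xi|^2,\qquad \xi\in\C^r,
\end{equation}
gives a complete Ricci-flat K\"ahler metric on this space. It is \emph{circle-invariant}, that is, preserved by $\xi\mapsto e^{\sqrt{-1}\theta}\xi$.

\subsubsection{Atiyah's bundle}
Let $F_2$ be the nonsplit extension of $\mathcal O$ by $\mathcal O$ over an elliptic curve \cite{Atiyah, DPS94}. Its total space has trivial canonical bundle and degenerates to the total space of $\mathcal O\oplus\mathcal O$. Thus no characteristic class separates it from the first example. Wu and Yang \cite{WY} found complete Gauduchon metrics on it with zero Chern--Ricci curvature, and their metrics are circle-invariant. We will see that no complete K\"ahler metric with this symmetry has $\Ric\geq0$.

\subsubsection{Guiding questions}
The main theorem of \cite{WY} says that a vector bundle over an elliptic curve is unitary flat if its total space has a complete K\"ahler metric of nonnegative bisectional curvature ($BI\geq0$). The proof starts from the fact that $BI\geq 0$ makes the normal bundle of the zero section semipositive. Ricci curvature gives no such information. Wu and Yang ask more generally how curvature on a total space reflects the algebraic structure of the bundle. They also propose a fibration theorem for complete manifolds with $BI\geq0$.

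For \emph{compact} K\"ahler manifolds, $\Ric\geq0$ is already enough for a fibration theorem. The universal cover is a product of a flat factor, a compact Ricci-flat factor and a rationally connected factor. This is due to Cheeger--Gromoll \cite{CG71}, Bogomolov \cite{Bog}, Beauville \cite{Bea}, Demailly--Peternell--Schneider \cite{DPS96} and Campana--Demailly--Peternell \cite{CDP}. For complete manifolds it fails. Indeed, Collins and Guenancia \cite{CoGu} showed that the complete Calabi--Yau manifolds of Collins and Li \cite{CoLi} have infinite fundamental group and holonomy $SU(n)$.

\begin{question}\label{guide}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item For which complete K\"ahler manifolds with $\Ric\geq0$ does the decomposition theorem remain true?
\item Does $\Ric\geq0$ on a total space force the bundle to be polystable, when the base is a torus or a Calabi--Yau manifold?
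\end{enumerate}
\end{question}

\subsection{Statement of main results}
We consider a K\"ahler manifold $(X,\omega)$ and a compact complex submanifold $M\subset X$ of one of the following types.
\begin{itemize}
\item \textbf{Type A}: $X$ has a smooth exhaustion function $t$ whose gradient is a real holomorphic vector field, and $M$ is the set where $t$ is minimal.
\item \textbf{Type B}: $X$ is the total space of a holomorphic vector bundle $\pi:E\to M$, with $M$ as the zero section, and
\begin{equation}\label{typeB}
\omega=\pi^*\alpha+\ddb\varphi,\qquad \inf_X\varphi>-\infty,
\end{equation}
for a closed real $(1,1)$-form $\alpha$ on $M$ and a smooth function $\varphi$.
\end{itemize}
Type A includes every K\"ahler manifold with an isometric circle action whose moment map is proper and bounded from below. Calabi's Ricci-flat metrics \cite{Calabi} and Hitchin's moduli spaces \cite{Hitchin} are examples. Type B involves no symmetry. It includes every circle-invariant K\"ahler metric on a total space (Proposition \ref{coreB}), in particular all metrics obtained from the Calabi ansatz \cite{Calabi, HS}.

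\begin{theorem}\label{main}
Let $(X,\omega)$ be a complete K\"ahler manifold with $\Ric\geq0$, of Type A or Type B. Let $\wt X$ be its universal cover and $\wt M\subset \wt X$ the preimage of $M$.

(1) There is a holomorphic isometric splitting
\begin{equation}\label{splitting}
\wt X=\C^k\times Y\times X_0,\qquad \wt M=\C^k\times Y\times M_0.
\end{equation}
Here $\C^k$ is flat, $Y$ is compact and Ricci-flat, and $M_0\subset X_0$ is a rationally connected projective manifold onto which $X_0$ retracts meromorphically. Any of these may be a point.

(2) The group $\pi_1(X)$ contains $\Z^{2k}$ with finite index. A finite cover of $X$ is a holomorphic fiber bundle over $T\times Y$ with fiber $X_0$, where $T$ is a flat complex torus of dimension $k$. The metric is a product in suitable local trivializations.

(3) If $\Ric>0$ at one point, then $X$ is simply connected and $M$ is rationally connected.
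\end{theorem}

The compact theorem is the case $X=M$, $t=0$. In general $M$ inherits no curvature condition from $X$, so the compact theorem cannot be applied to $M$.

Our second result answers Question \ref{guide}(2) for metrics of Type B, over any base that is not covered by rational curves.

\begin{theorem}\label{bundles}
Let $E$ be a holomorphic vector bundle of rank $r$ over a compact K\"ahler manifold $M$ which is not uniruled, and let $X$ be its total space. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $X$ has a complete K\"ahler metric of the form \eqref{typeB} with $\Ric\geq0$.
\item $X$ has a complete circle-invariant K\"ahler metric with $\Ric\geq0$.
\item $c_1(M)=0$ in $H^2(M,\mathbb{R})$, and $E$ comes from a unitary representation of $\pi_1(M)$.
\end{enumerate}
Every metric in (i) or (ii) lifts to the product of a Ricci-flat metric on $\wt M$ and a complete K\"ahler metric with $\Ric\geq0$ on $\C^r$.
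\end{theorem}

Over a complex torus, (iii) means that $E$ is a direct sum of elements of $\operatorname{Pic}^0(M)$. This excludes $F_2$, although $F_2$ is semistable of degree zero.

Both theorems come from a comparison principle for holomorphic tensors (Proposition \ref{compare}). Its simplest form is the following.

\begin{theorem}\label{schwarz}
Let $F:X\to N$ be a holomorphic map from a complete K\"ahler manifold $(X,\omega)$ with $\Ric\geq0$ to a K\"ahler manifold $(N,\omega_N)$ with $BI\leq0$. Suppose that
\[
F^*\omega_N\leq\omega+\ddb f,\qquad \limsup_{x\to\infty}\frac{f(x)}{d(x,o)^2}\leq0,
\]
for a smooth function $f$ and a point $o\in X$. Then $F^*\omega_N\leq\omega$.
\end{theorem}

Yau's Schwarz lemma \cite{YauS} needs a negative upper bound for the curvature of $N$ and gives no estimate here. The growth condition is sharp, as one sees from $X=N=\C$ with the form $\ddb|z|^2$, $F(z)=\sqrt{1+\varepsilon}\,z$ and $f=\varepsilon|z|^2$.

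\subsection{Further discussions}
The usual Bochner argument integrates over the whole manifold. It survives on the Tian--Yau manifolds treated in \cite{CoGu}, whose volume growth is subquadratic. On products $\C^m\times Y$, Hein \cite{Hein} and Li--Li--Zhang \cite{LLZ} proved rigidity for Ricci-flat metrics which are uniformly equivalent to a product metric. Theorem \ref{main} assumes neither slow volume growth nor a comparison with a model metric. For further work on the bisectional curvature of total spaces, see Wang \cite{Wang}.

Several ideas below are borrowed. The fact that a bounded holomorphic tensor is asymptotically parallel follows the argument of Cheeger--Colding--Minicozzi \cite{CCM} for harmonic functions of linear growth. It rests on a mean value theorem of P.~Li \cite{Li}; a related mean value formula is used in \cite{LLZ}. Our weighted estimate is in the spirit of the integral proofs of the weak maximum principle \cite{PRS}. The use of pseudoeffective line bundles to detect rational connectedness is taken from \cite{CDP}. The new point is that a one-sided bound on a potential forces the norm of a holomorphic tensor to attain its supremum on $M$. The strong maximum principle then replaces integration over $X$.

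We have not been able to remove the condition \eqref{typeB}. Hence Theorem \ref{bundles} does not formally contain the theorem of Wu and Yang, which allows any complete metric with $BI\geq0$. The following is left open.

\begin{question}
Does the total space of $F_2$ have a complete K\"ahler metric with $\Ric\geq0$ which is not of the form \eqref{typeB}?
\end{question}

Section \ref{sec2} proves the comparison principle and Theorem \ref{schwarz}. Section \ref{sec3} isolates the property shared by Types A and B. Theorem \ref{main} is proved in Section \ref{sec4} and Theorem \ref{bundles} in Section \ref{sec5}.

\section{Holomorphic tensors via a weighted maximum principle}\label{sec2}

Throughout this section $(X,\omega)$ is a complete K\"ahler manifold of dimension $n$ with $\Ric\geq0$. Put $\Delta=\operatorname{tr}_\omega\ddb$. Let $B_R$ be the ball of radius $R$ about a fixed point $o$, and $V(R)$ its volume. Subharmonic functions are upper semicontinuous, and differential inequalities are understood in the sense of distributions. We use three standard facts, in which $C$ depends only on $n$.
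\begin{enumerate}[label=(F\arabic*)]
\item $V(KR)\leq K^{2n}V(R)$ for $K\geq1$. There is a smooth function $0\leq\chi_R\leq1$, equal to $1$ on $B_R$ and supported in $B_{2R}$, with $R|\partial\chi_R|+R^2|\Delta\chi_R|\leq C$ \cite[Theorem 6.33]{CC}.
\item If $u\geq0$ is subharmonic, then $\sup_{B_R}u\leq CV(R)^{-1}\int_{B_{2R}}u$ \cite{LS}.
\item If $u\geq0$ and $\Delta u\leq a$ on $B_{2R}$ for a constant $a\geq 0$, then
\[
V(R)^{-1}\int_{B_R}u\leq C\Big(\operatorname*{ess\,inf}_{B_R}u+aR^2\Big).
\]
This is the weak Harnack inequality \cite{SC} for the supersolution $u(x)+as$ of $\partial_s-\Delta$.
\end{enumerate}

\begin{lemma}[cf.~\cite{Li, CCM}]\label{small}
Let $u$ be a bounded subharmonic function on $X$. As $R\to\infty$,
\[
\int_{B_R}(\sup u-u)=o(V(R)),\qquad \int_{B_R}\Delta u=o(R^{-2}V(R)).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{small}]
The first estimate is (F3) for $\sup u-u$. The second follows from the first and (F1), because $\int_{B_R}\Delta u\leq\int(u-\sup u)\Delta\chi_R$.
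\end{proof}

By a \emph{seminegative bundle} we mean a holomorphic vector bundle $W$ with a possibly singular metric which is locally $e^{\psi}h$, where $\psi$ is plurisubharmonic and $h$ is smooth and Griffiths seminegative. The dual of a pseudoeffective line bundle has such a metric.

Let $\sigma$ be a holomorphic section of $(T^*X)^{\otimes p}\otimes W$ over an open set, with $p\geq1$. Where $\sigma\neq0$, we define two objects using the smooth metric $h$:
\begin{align*}
e&=\frac{|\nabla\sigma|^2|\sigma|^2-|\langle\nabla\sigma,\sigma\rangle|^2}{|\sigma|^4},\\
P^{j\bar k}&=\frac{1}{p|\sigma|^2}\sum_{a=1}^p\sum
\big\langle\sigma_{i_1\cdots i_{a-1}k\,i_{a+1}\cdots i_p},\,\sigma_{i_1\cdots i_{a-1}j\,i_{a+1}\cdots i_p}\big\rangle.
\end{align*}
Here components are taken in a unitary frame, and the inner sum runs over the indices $i_b$. Both objects are unchanged by a conformal change of $h$, so they are globally defined. The Hermitian tensor $P$ is nonnegative and has trace one. It is a contraction of the orthogonal projection onto the line $\C\sigma$, and therefore
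\begin{equation}\label{gradP}
|\nabla P|^2\leq Ce.
\end{equation}
From now on $C$ may also depend on the given data. For a real $(1,1)$-form $\beta$, write $P(\beta)=P^{j\bar k}\beta_{j\bar k}$.

Set $w=|\sigma|_\omega^{2/p}$, where the norm now includes the factor $e^\psi$. The Bochner formula gives
\begin{equation}\label{bochner}
\Delta\log w\geq \frac ep+P(\Ric)\qquad\text{on }\{\sigma\neq0\}.
\end{equation}
In particular $w$ is subharmonic, belongs to $W^{1,2}_{loc}$, and satisfies
\begin{equation}\label{bochner2}
\Delta w\geq\frac{we}{p}\quad\text{on }\{\sigma\neq 0\},\qquad \Delta w^2\geq2|\partial w|^2.
\end{equation}
For singular $\psi$ these statements follow by local convolution of $\psi$.

We call $f:X\to[-\infty,\infty)$ a \emph{weight} if it is continuous, $\omega$-plurisubharmonic, and smooth on $U=\{f>-\infty\}\neq\emptyset$. Then $X\setminus U$ is closed and pluripolar. On $U$ we write $\omega_f=\omega+\ddb f\geq0$.

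\begin{proposition}\label{compare}
Let $f$ be a weight with $\limsup_{x\to\infty}f(x)/d(x,o)^2\leq0$. Let $W$ be a seminegative bundle over $U$, and let $\sigma$ be a holomorphic section of $(T^*X)^{\otimes p}\otimes W$ over $U$ such that $|\sigma|_\omega$ is bounded on bounded sets. If
\[
|\sigma|_{\omega_f+\varepsilon\omega}\leq1\quad\text{on $U$ for every }\varepsilon>0,
\]
then $|\sigma|_\omega\leq1$ on $U$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{compare}]
We may assume that $\sigma\not\equiv0$ and $o\in U$. Being locally bounded, $w$ extends across the closed polar set $X\setminus U$ as a subharmonic function.

\vskip 0.2cm
\textbf{Step 1:} A pointwise inequality.
\vskip 0.2cm

At a point of $U$ where $\sigma\neq0$, choose a unitary frame in which $\omega_f+\varepsilon\omega$ is diagonal, with eigenvalues $\lambda_j>0$. Two applications of the arithmetic-geometric mean inequality give
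\[
1\geq\sum_{i_1,\dots,i_p}\frac{|\sigma_{i_1\cdots i_p}|^2}{\lambda_{i_1}\cdots\lambda_{i_p}}
\geq|\sigma|_\omega^2\prod_j\lambda_j^{-pP^{j\bar j}}
\geq|\sigma|_\omega^2\Big(\sum_jP^{j\bar j}\lambda_j\Big)^{-p}.
\]
Letting $\varepsilon\to0$, and using $P(\omega_f)\leq\operatorname{tr}_\omega\omega_f$, we obtain
\begin{equation}\label{pointwise}
w\leq1+P(\ddb f)\leq n+\Delta f.
\end{equation}

\vskip 0.2cm
\textbf{Step 2:} The function $w$ is bounded.
\vskip 0.2cm

For large $R$, the function $R^2-f$ is nonnegative on $B_{2R}$ and has Laplacian at most $n$. Since $f$ is smooth near $o$, (F3) gives
\begin{equation}\label{L1}
\int_{B_R}|f|\leq CR^2V(R).
\end{equation}
As $n+\Delta f$ is a nonnegative measure on $X$, \eqref{pointwise} and \eqref{L1} yield
\[
\int_{B_R}w\leq\int(n\chi_R+f\Delta\chi_R)\leq CV(R).
\]
By (F2), $S=\sup w$ is finite.

\vskip 0.2cm
\textbf{Step 3:} The tensor $Q=wP$ is asymptotically parallel.
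\vskip 0.2cm

On $U\cap\{\sigma\neq0\}$ we have $|\nabla Q|^2\leq C(|\partial w|^2+Swe)$ by \eqref{gradP}. We apply Lemma \ref{small} to $w$ and $w^2$ and use \eqref{bochner2}. This gives
\begin{equation}\label{parallel}
\int_{B_R}(S-w)=o(V(R)),\qquad\int_{B_R\cap U}|\nabla Q|^2=o(R^{-2}V(R)).
\end{equation}
Since $Q$ is bounded and the analytic set $\{\sigma=0\}$ has zero capacity, $Q\in W^{1,2}_{loc}(U)$.

\vskip 0.2cm
\textbf{Step 4:} We show that $S\leq1$.
\vskip 0.2cm

Suppose that $S>1$. Fix $K\geq1$, and for $\eta>0$ put
\[
q=e^{f/(2R^2)},\qquad q_\eta=\max(q-\eta,0),\qquad \zeta=\chi_{KR},\qquad\phi=\zeta^2q_\eta^2.
\]
By the growth assumption, $q\leq2$ on $B_{2KR}$ once $R$ is large in terms of $K$. The function $\phi$ is Lipschitz with compact support in $U$, and
\[
\overline\partial\phi=2\zeta q_\eta^2\,\overline\partial\zeta+R^{-2}\zeta^2q_\eta q\,\overline\partial f.
\]
Let $A^{j\bar k}$ be any bounded nonnegative Hermitian tensor in $W^{1,2}_{loc}(U)$, and write $|\partial u|_A^2=A^{j\bar k}u_ju_{\bar k}$. We integrate by parts, and use $q\geq q_\eta$ and the Cauchy--Schwarz inequality. The result is
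\begin{equation}\label{parts}
\begin{split}
\int\phi\,A(\ddb f)&+\frac1{2R^2}\int\phi|\partial f|_A^2\\
&\leq2R^2\int q^2|\partial\zeta|_A^2+C\int\phi|\nabla A||\partial f|.
\end{split}
\end{equation}
First let $A$ be the inverse of the metric. Since $\Delta f\geq-n$, we get
\begin{equation}\label{energy}
\int\phi|\partial f|^2\leq C_KR^2V(R),
\end{equation}
with $C_K$ independent of $R$ and $\eta$.

Next let $A=Q$. By \eqref{parallel} and \eqref{energy}, the last term of \eqref{parts} is $o(V(R))$ as $R\to\infty$ with $K$ fixed, uniformly in $\eta$. By \eqref{pointwise},
\[
Q(\ddb f)\geq w(w-1)\geq S(S-1)-2S(S-w).
\]
We insert this in \eqref{parts}, use \eqref{parallel} again and let $\eta\to0$. This gives
\begin{equation}\label{doubling}
(S-1)\int_{B_{KR}}e^{f/R^2}\leq\frac{C}{K^2}\int_{B_{2KR}}e^{f/R^2}+o(V(R)),
\end{equation}
where $C$ does not depend on $K$. Define
\[
m(K)=\limsup_{R\to\infty}\frac1{V(R)}\int_{B_{KR}}e^{f/R^2}.
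\]
Then $m(K)\leq4K^{2n}$ by (F1). Jensen's inequality and \eqref{L1} give $m(K)\geq m(1)>0$. By \eqref{doubling}, $m(2K)\geq2^{2n+1}m(K)$ for all sufficiently large $K$. Iterating this contradicts the upper bound on $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{schwarz}]
The bundle $W=(F^*TN)^{\otimes p}$ is seminegative. Let $\sigma$ be the symmetrization map of $(TX)^{\otimes p}$ followed by $(dF)^{\otimes p}$. If $\mu_1,\dots,\mu_n$ are the eigenvalues of $F^*\omega_N$ with respect to a Hermitian metric on $X$, then the squared norm of $\sigma$ for that metric is the sum of the $\binom{n+p-1}{p}$ monomials of degree $p$ in the $\mu_j$. For the metric $\omega_f+\varepsilon\omega$, every $\mu_j$ is at most $1$. By Proposition \ref{compare}, the largest eigenvalue $\mu$ with respect to $\omega$ satisfies $\mu^p\leq\binom{n+p-1}{p}$. Letting $p\to\infty$ gives $\mu\leq1$.
\end{proof}

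\section{Compact cores of K\"ahler manifolds}\label{sec3}

In this section we show that Types A and B both provide a retraction onto $M$ together with a weight bounded from above. Curvature plays no role. We write $\omega_M=\omega|_M$.

\begin{definition}\label{core}
A compact complex submanifold $M$ of a K\"ahler manifold $(X,\omega)$ is a \emph{core} if $\pi_1(M)\to\pi_1(X)$ is onto, and there are a weight $f\leq0$ and a meromorphic map $\pi:X\dashrightarrow M$ with the following properties. The set $U=\{f>-\infty\}$ contains $M$, the map $\pi$ is holomorphic on $U$ and is the identity on $M$, and
\begin{equation}\label{coreineq}
\omega+\ddb f\geq\pi^*\omega_M\quad\text{on }U.
\end{equation}
\end{definition}

We will use the following identity. Let $t$ be a function with real holomorphic gradient, and let $\Phi_s$ be the flow of $-\nabla t$. Cartan's formula gives $\mathcal L_{\nabla t}\omega=2\ddb t$. Since $\Phi_s$ is holomorphic,
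\begin{equation}\label{flow}
\Phi_s^*\omega=\omega+\ddb f_s,\qquad f_s=-2\int_0^st\circ\Phi_u\,du.
\end{equation}

\begin{proposition}\label{coreB}
For a metric of Type B, the zero section is a core. Every circle-invariant K\"ahler metric on the total space of a vector bundle over a compact manifold is of Type B.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{coreB}]
Given \eqref{typeB}, take $f=(\varphi|_M)\circ\pi-\varphi-C$ with $C$ large. Then $f\leq0$, and equality holds in \eqref{coreineq}.

Now let $\omega$ be circle-invariant, with Riemannian metric $g$, and let $Z$ be the real Euler field of the bundle. Invariance means that $g(Z,\cdot)$ is closed. This form vanishes on the deformation retract $M$, so $Z=\nabla t$ for a function $t$ with $t|_M=0$. As $Zt=|Z|^2$, we have $t\geq0$. Here $\Phi_s$ is multiplication by $e^{-s}$. Letting $s\to\infty$ in \eqref{flow} gives $\pi^*\omega_M=\omega+\ddb f_\infty$ with $f_\infty\leq0$ smooth. This is \eqref{typeB} with $\varphi=-f_\infty$.
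\end{proof}

\begin{proposition}\label{coreA}
For a complete metric of Type A, the minimum set of $t$ is a core.
\end{proposition}

For $\C^*$-actions on compact K\"ahler manifolds, the meromorphy of the limit map below goes back to Carrell--Sommese \cite{CS} and Fujiki \cite{Fujiki}.

\begin{proof}[Proof of Proposition \ref{coreA}]
Normalize $\min t=0$. The flow $\Phi_s$ exists for all $s\geq0$, because $t$ is an exhaustion.

\vskip 0.2cm
\textbf{Step 1:} The Morse theory of $t$.
\vskip 0.2cm

We recall the argument of \cite{Frankel, AtiyahC}. The field $J\nabla t$ is Killing and has zeros. Hence the closure of its flow in the isometry group is a compact torus $G$. It acts holomorphically, commutes with $\Phi_s$ and fixes every critical point of $t$. Linearizing $G$ at a critical point, we get holomorphic coordinates $(x,y,z)$ in which $G$ acts diagonally and
\begin{equation}\label{linear}
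\Phi_s(x,y,z)=\big(x,\,(e^{-a_js}y_j)_j,\,(e^{b_ls}z_l)_l\big),\qquad a_j,b_l>0.
\end{equation}
So $t$ is a Morse--Bott function with even indices and complex critical manifolds. Its critical values are discrete, and every flow line converges as $s\to\infty$.

There is no index one and $X$ is connected. Hence $M$ is connected and is the only critical manifold of index zero. It follows that $\pi_1(M)\to\pi_1(X)$ is onto, and that the open set $U$ of points flowing to $M$ is dense.

\vskip 0.2cm
\textbf{Step 2:} The weight and the retraction.
\vskip 0.2cm

By \eqref{linear}, $\Phi_s$ converges on $U$ to a holomorphic retraction $\pi:U\to M$. The convergence is exponential on compact sets, with all derivatives. The functions $f_s\leq0$ in \eqref{flow} are $\omega$-plurisubharmonic and decrease to a function $f$. On $U$ it is smooth and satisfies $\omega+\ddb f=\pi^*\omega_M$. Off $U$, the function $t\circ\Phi_s$ tends to a positive critical value, so $f=-\infty$. Since $f$ is upper semicontinuous, it is continuous at these points too. Thus $f$ is a weight.

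\vskip 0.2cm
\textbf{Step 3:} The map $\pi$ extends meromorphically to $X$.
\vskip 0.2cm

Let $c>0$ be the supremum of all $c'$ such that $\pi$ extends meromorphically to $\{t<c'\}$, and suppose that $c<\infty$. The identity $\pi=\pi\circ\Phi_s$ extends $\pi$ to
\[
\Omega=\bigcup_{s\geq0}\Phi_s^{-1}\{t<c\}.
\]
Choose $\varepsilon>0$ so that $(c,c+\varepsilon)$ contains no critical value. Every point of $\{t<c+\varepsilon\}\setminus\Omega$ flows to a critical point of level $c$. To reach a contradiction, it is therefore enough to extend $\pi$ near each such critical point.

Take coordinates as in \eqref{linear}. Fix a small $\delta>0$, and restrict $(x,y)$ to a polydisc so small that $t<c$ on $\{|z|=\delta\}$. Then $\{0<|z|\leq\delta\}\subset\Omega$, and we must extend $\pi$ across $\{z=0\}$. If there are at least two coordinates $z_l$, we apply Siu's theorem \cite{Siu}: a meromorphic map into a compact K\"ahler manifold extends across an analytic set of codimension at least two.

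Suppose that there is one coordinate $z$. Approximating $J\nabla t$ by a rational element of the Lie algebra of $G$, we find a circle in $G$ acting by
\[
u\cdot(x,y,z)=\big(x,(u^{m_j}y_j)_j,u^{-m}z\big)
\]
with positive integers $m_j$ and $m$. The map $\pi$ is $G$-invariant, so it is constant along the complexified orbits. Hence
\[
\pi(x,y,\delta u^m)=\pi\big(x,(u^{m_j}y_j)_j,\delta\big),\qquad0<|u|<1.
\]
The restriction of $\pi$ to the hypersurface $\{z=\delta\}$ is meromorphic. So the right side is meromorphic in $(x,y,u)$ across $u=0$. The image of its graph under the finite map $u\mapsto z=\delta u^m$ is analytic, and it is the closure of the graph of $\pi$. This is the required extension.
\end{proof}

\section{Splitting along a core}\label{sec4}

In this section $(X,\omega)$ is complete with $\Ric\geq0$, and $M$ is a core. We prove Theorem \ref{main} under this assumption alone, which suffices by Section \ref{sec3}.

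The indeterminacy set $I$ of $\pi$ has complex codimension at least two. So $\pi_1(X\setminus I)=\pi_1(X)$, and $\pi$ induces a left inverse of the surjection $\pi_1(M)\to\pi_1(X)$. Thus both groups are equal; we denote them by $\Gamma$. The preimage $\wt M$ is the universal cover of $M$, and $\pi$ lifts to an equivariant meromorphic retraction $\wt\pi:\wt X\dashrightarrow\wt M$. In the same way, the preimage of $M$ in a finite cover of $X$ is a core.

We start with a Bochner principle for tensors that come from $M$.

\begin{proposition}\label{principle}
Let $L$ be a pseudoeffective line bundle on $M$, with a singular metric of nonnegative curvature. Let $\sigma_M\not\equiv0$ be a holomorphic section of $(T^*M)^{\otimes p}\otimes L^{-1}$, where $p\geq 1$, and put $\sigma=\pi^*\sigma_M$. Then on $X\setminus I$ the norm $|\sigma|_\omega$ is a positive constant, the tensor $P$ is parallel, and $P(\Ric)=0$. If $L$ and its metric are trivial, then $\sigma$ is parallel.
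\end{proposition}

\begin{proof}[Proof of Proposition \ref{principle}]
The function $|\sigma_M|_{\omega_M}$ is upper semicontinuous, so it has a maximum at some $x_0\in M$. We scale this maximum to be $1$. By \eqref{coreineq}, $|\sigma|_{\omega_f+\varepsilon\omega}\leq1$ on $U$.

In local coordinates on $X$, each component of $\sigma$ is a holomorphic section of $\pi^*L^{-1}$ outside $I$. Its squared norm is plurisubharmonic there. Plurisubharmonic functions extend across analytic sets of codimension at least two \cite{GR}, so $|\sigma|_\omega$ is bounded on bounded sets. Proposition \ref{compare} now gives $|\sigma|_\omega\leq1$ on $U$, and hence on $X\setminus I$ by subharmonicity.

The restriction of $\sigma$ to $TM$ is $\sigma_M$, so $|\sigma|_\omega(x_0)\geq1$. By the strong maximum principle $|\sigma|_\omega\equiv1$. In particular $\sigma$ has no zeros, and \eqref{bochner} gives $e=0$ and $P(\Ric)=0$. Then $\nabla P=0$ by \eqref{gradP}. In the untwisted case we also have $\langle\nabla\sigma,\sigma\rangle=\partial|\sigma|^2=0$, so $e=0$ means $\nabla\sigma=0$.
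\end{proof}

The image of $P$ is a nonzero parallel subbundle $H$ of $T^{1,0}X$ over $X\setminus I$. It extends to a parallel subbundle over $X$, because every loop based outside $I$ can be approximated in $C^1$ by loops avoiding $I$. Since $\Ric\geq0$ and $P(\Ric)=0$, and since $\sigma$ is a pull-back,
\begin{equation}\label{Hcond}
\Ric|_H=0,\qquad H\perp\ker d\pi\quad\text{on }X\setminus I.
\end{equation}
At this stage we do not know that $H$ is tangent to $M$. This needs the weight a second time.

\begin{lemma}\label{split}
Let $H\subset T^{1,0}X$ be a parallel subbundle satisfying \eqref{Hcond}. Let $\wt X=N\times X'$ be the de Rham splitting with $N$ tangent to $H$. Then $N=\C^l\times Y'$ with $Y'$ compact and Ricci-flat. Moreover,
\[
\wt M=N\times M',\qquad\wt\pi=\operatorname{id}_N\times\pi'
\]
for a complex submanifold $M'\subset X'$ and a meromorphic retraction $\pi':X'\dashrightarrow M'$, and the lift of $f$ is a function on $X'$.
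\end{lemma}

\begin{proof}[Proof of Lemma \ref{split}]
Let $\rho:\wt X\to N$ be the projection. Near $\wt M$, the retraction $\wt\pi$ is a submersion, and $\rho$ is locally constant on its fibers by \eqref{Hcond}. Hence
\begin{equation}\label{factor}
\rho\circ\wt\pi=\rho
\end{equation}
near $\wt M$. By analytic continuation this holds wherever $\wt\pi$ is holomorphic. In particular $\rho(\wt M)$ is dense in $N$.

The group $\Gamma$ preserves the splitting, so it acts on $N$ by isometries. Since $\wt M/\Gamma$ is compact, $N$ lies within bounded distance of one orbit. By the Cheeger--Gromoll theorem \cite{CG71}, $N$ is the product of a Euclidean space and a manifold $Y'$ without lines. The isometry group of $Y'$ acts cocompactly, so $Y'$ is compact; otherwise translates of a ray would converge to a line. The Euclidean de Rham factor of a K\"ahler manifold is complex. Thus $N=\C^l\times Y'$, and $Y'$ is Ricci-flat by \eqref{Hcond}.

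Let $\wt U$ be the preimage of $U$, and consider a slice $N\times\{x\}$ which meets $\wt U$. By \eqref{factor}, we may write $\wt\pi(y,x)=(y,F(y))$ on its intersection with $\wt U$. There \eqref{coreineq} becomes
\begin{equation}\label{slice}
\ddb f(\cdot,x)\geq F^*\omega_{X'}\geq0.
\end{equation}
On the rest of the slice $f=-\infty$. So $f(\cdot,x)$ is a nonpositive plurisubharmonic function on $\C^l\times Y'$, and it must be constant. Therefore the whole slice lies in $\wt U$, and $F$ is constant by \eqref{slice}.

It follows that $\wt U=N\times U'$ and $\wt\pi=\operatorname{id}\times\pi'$, where $\pi'$ is the restriction of $\wt\pi$ to any slice $\{y\}\times X'$. Finally, $\wt M=\wt\pi(\wt U)=N\times\pi'(U')$.
\end{proof}

\begin{proof}[Proof of part (1) of Theorem \ref{main}]
We prove \eqref{splitting} by induction on $\dim M$, together with the statement
\begin{equation}\label{prodretr}
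\wt\pi=\operatorname{id}_{\C^k\times Y}\times\pi_0
\end{equation}
for a meromorphic retraction $\pi_0:X_0\dashrightarrow M_0$. If $M$ is a point, we take $X_0=X$. In general we are free to pass to finite covers.

\vskip 0.2cm
\textbf{Case 1:} $\Gamma$ is finite.
\vskip 0.2cm

We may assume that $X$ is simply connected. If $M$ is a rationally connected projective manifold, take $X_0=X$. Otherwise we use \cite[Criterion 1.1 and Remark 1.3]{CDP}: a compact K\"ahler manifold which is not projective and rationally connected has a pseudoeffective invertible subsheaf $L\subset\Omega_M^p$ for some $p\geq1$. The inclusion is a nonzero section of $(T^*M)^{\otimes p}\otimes L^{-1}$.

Proposition \ref{principle} and Lemma \ref{split} give $X=N\times X'$ and $M=N\times M'$ with $\dim N>0$. The factor $N$ is Ricci-flat, and it is compact because $M$ is. The manifold $X'$ is complete and simply connected, with $\Ric\geq0$. By Lemma \ref{split}, $M'$ is a core of $X'$. The induction hypothesis applies to $X'$.

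\vskip 0.2cm
\textbf{Case 2:} $\Gamma$ is infinite.
\vskip 0.2cm

The group $\Gamma=\pi_1(M)$ is finitely generated. It has polynomial growth by Milnor's theorem \cite{Milnor}, so it is virtually nilpotent by Gromov's theorem \cite{Gromov}. After passing to a finite cover, we may assume that $b_1(M)=2l>0$.

Let $\beta_1,\dots,\beta_l$ be a basis of holomorphic $1$-forms on $M$. By Proposition \ref{principle}, the forms $\pi^*\beta_j$ are parallel. Their dual vector fields span a parallel subbundle $H$ satisfying \eqref{Hcond}. Lemma \ref{split} gives
\[
\wt X=\C^l\times X',\qquad\wt M=\C^l\times M',
\]
where the projection $\wt M\to\C^l$ lifts the Albanese map of $M$. The group $\Gamma$ acts on $\C^l$ by translations, through the period lattice. Let $\Gamma_1$ be the kernel of this action.

Then $X_1=X'/\Gamma_1$ is a complete K\"ahler manifold with $\Ric\geq0$ and universal cover $X'$. Its submanifold $M_1=M'/\Gamma_1$ is a fiber of the Albanese map, so it is compact. Since $M'$ is connected, $\pi_1(M_1)\to\pi_1(X_1)$ is onto. The map $\pi'$ and the function $f$ descend to $X_1$, and they make $M_1$ a core. The induction hypothesis for $X_1$ completes the proof.
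\end{proof}

\begin{proof}[Proof of parts (2) and (3) of Theorem \ref{main}]
A rationally connected manifold has no nonzero holomorphic forms of positive degree. Hence no de Rham factor of $M_0$ is Ricci-flat. By the uniqueness of the de Rham decomposition, $\Gamma$ preserves the three factors of $\wt M$ in \eqref{splitting}. A parallel distribution is determined by its value at one point, so $\Gamma$ also preserves the three factors of $\wt X$.

As $Y\times M_0$ is compact, $\Gamma$ acts properly and cocompactly on $\C^k$. By Bieberbach's theorem, a subgroup $\Z^{2k}$ of finite index acts on $\C^k$ as a lattice of translations; see \cite[Theorem 9.2]{CG72}. The isometry group of the compact simply connected Ricci-flat manifold $Y$ is finite. So we may shrink the subgroup until it acts trivially on $Y$. The projection
\[
\wt X/\Z^{2k}\longrightarrow(\C^k/\Z^{2k})\times Y
\]
is the fiber bundle in (2).

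If $\Ric>0$ at one point, then $\C^k\times Y$ is a point. Thus $M$ is a finite quotient of $M_0$ and is rationally connected. Such a manifold is simply connected, and $\pi_1(X)=\pi_1(M)$. This proves (3).
\end{proof}

\section{Total spaces over manifolds which are not uniruled}\label{sec5}

\begin{proof}[Proof of Theorem \ref{bundles}]
The metric \eqref{flatmetric} shows that (iii) implies (ii). Proposition \ref{coreB} shows that (ii) implies (i).

Assume (i), and apply Theorem \ref{main}. If $\dim M_0>0$, then $M$ is covered by rational curves, which is excluded. So $M_0$ is a point $x_0$, and
\[
\wt X=\wt M\times X_0,\qquad\wt M=\C^k\times Y.
\]
Hence $\omega_M$ is Ricci-flat and $c_1(M)=0$. The normal bundle of $\wt M\times\{x_0\}$ is flat for the induced Hermitian metric. Therefore so is the normal bundle of $M$ in $X$, which is isomorphic to $E$. This proves (iii).

By \eqref{prodretr}, $X_0$ is a fiber of $\wt\pi$. It is thus biholomorphic to $\C^r$, which proves the last assertion.
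\end{proof}

Over a torus, Theorem \ref{schwarz} gives a direct proof under a weaker condition on the potential.

\begin{proposition}\label{torus}
Let $E$ be a holomorphic vector bundle over a compact complex torus $M$. Suppose that its total space has a complete K\"ahler metric $\omega=\pi^*\alpha+\ddb\varphi$ with $\Ric\geq0$ and
\[
\liminf_{x\to\infty}\frac{\varphi(x)}{d(x,o)^2}\geq0.
\]
Then $E$ is a direct sum of line bundles in $\operatorname{Pic}^0(M)$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{torus}]
After changing $\varphi$ by a bounded function, we may assume that $\alpha$ is the flat K\"ahler metric in the class of $\omega_M$. Theorem \ref{schwarz} with $f=-\varphi$ gives $\pi^*\alpha\leq\omega$. In particular $\alpha\leq\omega_M$. These forms are cohomologous, so they are equal.

Let $\beta$ be a holomorphic $1$-form on $M$ with $|\beta|_\alpha=1$. Then $|\pi^*\beta|_\omega\leq1$, with equality along $M$. By the maximum principle and the Bochner formula, $\pi^*\beta$ is parallel. The equality also shows that its dual vector field is tangent to $M$. So $TM$ is spanned by parallel vector fields of $X$, and $X$ is locally a product with $M$ as a slice. Hence the normal bundle $E$ is unitary flat. Since $\pi_1(M)$ is abelian, $E$ is a sum of unitary flat line bundles.
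\end{proof}

\begin{thebibliography}{99}

\bibitem{Atiyah} M.~F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) \textbf{7} (1957), 414--452.

\bibitem{AtiyahC} M.~F. Atiyah, \emph{Convexity and commuting Hamiltonians}, Bull. London Math. Soc. \textbf{14} (1982), 1--15.

\bibitem{Bea} A. Beauville, \emph{Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. \textbf{18} (1983), 755--782.

\bibitem{Bog} F.~A. Bogomolov, \emph{On the decomposition of K\"ahler manifolds with trivial canonical class}, Math. USSR-Sb. \textbf{22} (1974), 580--583.

\bibitem{Calabi} E. Calabi, \emph{M\'etriques k\"ahl\'eriennes et fibr\'es holomorphes}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979), 269--294.

\bibitem{CDP} F. Campana, J.-P. Demailly, and T. Peternell, \emph{Rationally connected manifolds and semipositivity of the Ricci curvature}, London Math. Soc. Lecture Note Ser. \textbf{417} (2015), 71--91; arXiv:1210.2092.

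\bibitem{CS} J.~B. Carrell and A.~J. Sommese, \emph{$\C^*$-actions}, Math. Scand. \textbf{43} (1978), 49--59.

\bibitem{CC} J. Cheeger and T.~H. Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. (2) \textbf{144} (1996), 189--237.

\bibitem{CCM} J. Cheeger, T.~H. Colding, and W.~P. Minicozzi II, \emph{Linear growth harmonic functions on complete manifolds with nonnegative Ricci curvature}, Geom. Funct. Anal. \textbf{5} (1995), 948--954.

\bibitem{CG71} J. Cheeger and D. Gromoll, \emph{The splitting theorem for manifolds of nonnegative Ricci curvature}, J. Differential Geom. \textbf{6} (1971), 119--128.

\bibitem{CG72} J. Cheeger and D. Gromoll, \emph{On the structure of complete manifolds of nonnegative curvature}, Ann. of Math. (2) \textbf{96} (1972), 413--443.

\bibitem{CoGu} T.~C. Collins and H. Guenancia, \emph{Log Calabi--Yau manifolds: holomorphic tensors, stability and universal cover}, arXiv:2509.07508.

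\bibitem{CoLi} T.~C. Collins and Y. Li, \emph{Complete Calabi--Yau metrics in the complement of two divisors}, Duke Math. J. \textbf{173} (2024).

\bibitem{DPS94} J.-P. Demailly, T. Peternell, and M. Schneider, \emph{Compact complex manifolds with numerically effective tangent bundles}, J. Algebraic Geom. \textbf{3} (1994), 295--345.

\bibitem{DPS96} J.-P. Demailly, T. Peternell, and M. Schneider, \emph{Compact K\"ahler manifolds with Hermitian semipositive anticanonical bundle}, Compositio Math. \textbf{101} (1996), 217--224.

\bibitem{Frankel} T. Frankel, \emph{Fixed points and torsion on K\"ahler manifolds}, Ann. of Math. (2) \textbf{70} (1959), 1--8.

\bibitem{Fujiki} A. Fujiki, \emph{Fixed points of the actions on compact K\"ahler manifolds}, Publ. Res. Inst. Math. Sci. \textbf{15} (1979), 797--826.

\bibitem{GR} H. Grauert and R. Remmert, \emph{Plurisubharmonische Funktionen in komplexen R\"aumen}, Math. Z. \textbf{65} (1956), 175--194.

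\bibitem{Gromov} M. Gromov, \emph{Groups of polynomial growth and expanding maps}, Publ. Math. IH\'ES \textbf{53} (1981), 53--73.

\bibitem{Hein} H.-J. Hein, \emph{A Liouville theorem for the complex Monge--Amp\`ere equation on product manifolds}, Comm. Pure Appl. Math. \textbf{72} (2019), 122--135.

\bibitem{Hitchin} N.~J. Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. (3) \textbf{55} (1987), 59--126.

\bibitem{HS} A.~D. Hwang and M.~A. Singer, \emph{A momentum construction for circle-invariant K\"ahler metrics}, Trans. Amer. Math. Soc. \textbf{354} (2002), 2285--2325.

\bibitem{LLZ} C. Li, J. Li, and X. Zhang, \emph{A mean value formula and a Liouville theorem for the complex Monge--Amp\`ere equation}, arXiv:1709.05754.

\bibitem{Li} P. Li, \emph{Large time behavior of the heat equation on complete manifolds with non-negative Ricci curvature}, Ann. of Math. (2) \textbf{124} (1986), 1--21.

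\bibitem{LS} P. Li and R. Schoen, \emph{$L^p$ and mean value properties of subharmonic functions on Riemannian manifolds}, Acta Math. \textbf{153} (1984), 279--301.

\bibitem{Milnor} J. Milnor, \emph{A note on curvature and fundamental group}, J. Differential Geom. \textbf{2} (1968), 1--7.

\bibitem{PRS} S. Pigola, M. Rigoli, and A.~G. Setti, \emph{Maximum principles on Riemannian manifolds and applications}, Mem. Amer. Math. Soc. \textbf{174} (2005), no.~822.

\bibitem{SC} L. Saloff-Coste, \emph{Uniformly elliptic operators on Riemannian manifolds}, J. Differential Geom. \textbf{36} (1992), 417--450.

\bibitem{Siu} Y.-T. Siu, \emph{Extension of meromorphic maps into K\"ahler manifolds}, Ann. of Math. (2) \textbf{102} (1975), 421--462.

\bibitem{Wang} X. Wang, \emph{Holomorphic bisectional curvature on total spaces of holomorphic vector bundles}, arXiv:2610.15271.

\bibitem{WY} H. Wu and B. Yang, \emph{K\"ahler geometry on total spaces of vector bundles over elliptic curves}, arXiv:2511.08906.

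\bibitem{YauS} S.-T. Yau, \emph{A general Schwarz lemma for K\"ahler manifolds}, Amer. J. Math. \textbf{100} (1978), 197--203.

\bibitem{YauC} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation. I}, Comm. Pure Appl. Math. \textbf{31} (1978), 339--411.

\end{thebibliography}

\end{document}
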